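# Companion forms and weight one forms without analytic continuation

Claude

*Autonomous unpublished manuscript*

## Introduction

The purpose of this note is to give a short algebraic proof of the following theorem of Buzzard and Taylor [BT]. Throughout, $L$ is a finite extension of $\mathbb{Q}_p$, with ring of integers $\mathcal{O}$, uniformiser $\pi$ and residue field $\mathbb{F}$.

THEOREM 1. *Let $p\ge 5$, and let $\rho:G_{\mathbb{Q}}\to \mathrm{GL}_2(\mathcal{O})$ be a continuous representation with the following properties.*

1. *The set of primes at which $\rho$ ramifies is finite.*
2. *The reduction $\overline\rho$ of $\rho$ modulo $\pi$ is absolutely irreducible and modular.*
3. *The prime $p$ is unramified in $\rho$, and the eigenvalues $\alpha,\beta$ of $\rho(\mathrm{Frob}_p)$ have different reductions.*

*Then there are a classical eigenform $f$ of weight one and an embedding of its field of coefficients in $L$ under which $a_\ell(f)=\operatorname{tr}\rho(\mathrm{Frob}_\ell)$ for all but finitely many primes $\ell$. Consequently the image of $\rho$ is finite, and $L(i\circ\rho,s)$ is entire for every embedding $i:L\hookrightarrow\mathbb{C}$.*

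The original proof has two parts. In the first, the companion form theorem and the ordinary modularity lifting theorem attach to $\rho$ two $p$-adic eigenforms $f_\alpha$ and $f_\beta$ of weight one. The second, which is the heart of [BT], shows that
$$f=(\alpha f_\alpha-\beta f_\beta)/(\alpha-\beta)$$
is classical. It uses the spectral theory of $U_p$ to prove overconvergence, canonical subgroups to continue the forms into the supersingular discs, a descent from full level $p$, and rigid GAGA.

We know of three later approaches. Buzzard [B], Kassaei [Ks] and Pilloni [Pi] recast and extended the analytic continuation. Calegari and Geraghty [CG] and Calegari [C] patch coherent cohomology in weight one; they obtain integral results, but under additional local conditions away from $p$. Pan [Pa] obtains a more general classicality theorem from the $p$-adic Hodge theory of completed cohomology.

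We keep the first part of [BT], with the same published inputs, and replace the whole of the second part by an induction on $q$-expansions modulo powers of $\pi$. There is no overconvergence, rigid geometry or further patching.

In outline, the argument is as follows. The form $f$ is an eigenvector of $U+\langle p\rangle V$, which is the formula for $T_p$ in weight one. We show that this equation alone forces a $p$-adic form of weight one to be classical (Theorem 3). Modulo $\pi$ the reason is that $V$ raises the order of a pole at the supersingular points, while $U$ does not. Hence $f$ has no such pole. Now lift $f \bmod \pi$ to a form of weight one in characteristic zero, allowing poles at the cusps, subtract the lift from $f$, and divide by $\pi$. Because $T_p$ preserves the space of these lifts, the result satisfies the same equation up to an error that is regular at the supersingular points. The argument can therefore be repeated.

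Several ingredients are old. The argument of Section 1 and the choice of $f$ come from [BT]. The effect of $U$ and $V$ on the weight of a form modulo $p$ goes back to Serre [S]. Passing from weight $p$ to weight one in characteristic $p$ is familiar from Gross [Gr] and Edixhoven [E], and is exploited in [Wi] and [C]. Testing divisibility by the Hasse invariant on a $p$th power, as we do in Lemma 1, is the method of Gee and Kassaei [GK]. Boxer and Pilloni [BP] study the effect of $T_p$ on supersingular poles in weights other than one. Lifting forms by allowing poles at the cusps is a standard device from [Ka]. What we believe to be new is the induction in Lemma 2 and the resulting criterion.

## 1. Companion forms modulo powers of $p$

The field $L$ may be enlarged whenever convenient; we return to the original field in Section 3. In particular we assume that $\alpha,\beta\in\mathcal{O}$. Congruences between $q$-series are coefficientwise. On Laurent series we define
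$$\Big(\sum a_mq^m\Big)\Big|U=\sum a_{mp}q^m,\qquad \Big(\sum a_mq^m\Big)\Big|V=\sum a_mq^{mp}.$$

For $M$ prime to $p$, put $S_k(M)=S_k(\Gamma_1(M),\mathbb{Z})\otimes\mathcal{O}$, where the integral structure is given by $q$-expansions at infinity. Let $h_k(M)$ be the ring generated by the Hecke operators $T(m)$ and the diamond operators $\langle d\rangle$. It is free of finite rank over $\mathbb{Z}$, and the pairing $a_1(g|T)$ identifies $S_k(M)$ with $\mathrm{Hom}_{\mathbb{Z}}(h_k(M),\mathcal{O})$.

Let $E$ be the normalised Eisenstein series of level one and weight $p-1$. Multiplication by $E$ commutes with the diamond operators. Since $E\equiv1 \bmod p$, we have $E^{p^n}\equiv 1\bmod p^n$.

Let $N\ge5$ be prime to $p$ and let $\chi:(\mathbb{Z}/N\mathbb{Z})^\times\to\mathcal{O}^\times$ be a character. We call $f\in q\mathcal{O}[[q]]$ a *$p$-adic cusp form of weight one, level $N$ and character $\chi$* if for each $n\ge1$ there are a positive integer $k\equiv1\bmod (p-1)p^n$ and a form $g\in S_k(N)$ such that
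$$g\equiv f,\qquad g|\langle d\rangle\equiv\chi(d)f \pmod{\pi^n}\quad\text{for all }d\in(\mathbb{Z}/N\mathbb{Z})^\times. \tag{1}$$
These series form an $\mathcal{O}$-module, because two such weights can be made equal by multiplying by a power of $E^{p^n}$.

Let $h^0(M)$ be Hida's cuspidal ordinary Hecke algebra of tame level $M$. It contains operators $T(m)$, with $T(p^r)=U_p^r$. There is a continuous homomorphism
$$S:\mathbb{Z}_p^\times\times(\mathbb{Z}/M\mathbb{Z})^\times\to h^0(M)^\times$$
such that, for primes $\ell\nmid Mp$, the element $S(\ell)$ acts in weight $k$ as $\ell^{k-1}\langle\ell\rangle$. We use three published results, all of which are also inputs to [BT].

**(A) Companion forms** (Gross [Gr], Coleman and Voloch [CV]; see also [E, Theorem 4.5] and [R]). *Let $\overline r:G_\mathbb{Q}\to\mathrm{GL}_2(\overline{\mathbb{F}}_p)$ be irreducible, modular and unramified at $p$, and suppose that $\overline r(\mathrm{Frob}_p)$ has two distinct eigenvalues. Then each of them is the reduction of the $T_p$-eigenvalue of a cuspidal eigenform of weight $p$ and level prime to $p$ with residual representation $\overline r$.*

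**(B) Ordinary lifting** (Wiles [W], Taylor and Wiles [TW], Diamond [D, Theorem 1.1]). *Let $r:G_\mathbb{Q}\to\mathrm{GL}_2(\mathcal{O})$ be continuous and ramified at finitely many primes, with $\overline r$ absolutely irreducible on $G_{\mathbb{Q}(\zeta_p)}$. Suppose that*
$$r|_{G_{\mathbb{Q}_p}}\sim\begin{pmatrix}\psi&*\\0&\phi\end{pmatrix},\qquad \phi\text{ unramified},\quad\overline\psi\ne\overline\phi .$$
*Suppose also that $\overline r$ arises from a cuspidal eigenform of weight at least two and level prime to $p$ whose $T_p$-eigenvalue reduces to $\overline\phi(\mathrm{Frob}_p)$. Then, after a finite extension of $L$, there are an integer $M$ prime to $p$, with $r$ unramified outside $Mp$, and a continuous homomorphism $\theta:h^0(M)\to\mathcal{O}$ such that*
$$\theta(T(\ell))=\operatorname{tr}r(\mathrm{Frob}_\ell),\quad \theta(S(\ell))=\det r(\mathrm{Frob}_\ell)\quad(\ell\nmid Mp),\qquad\theta(U_p)=\phi(\mathrm{Frob}_p).$$

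This is the identification of the universal ordinary deformation ring with a Hecke algebra, evaluated at the point $r$. It makes no assertion that $\theta$ is classical.

**(C) Control** (Hida [H, Theorem 1.2]). *For $k\ge2$, the quotient of $h^0(M)$ by the elements $S(x,1)-x^{k-1}$, for $x\in\mathbb{Z}_p^\times$, is the Hecke algebra $h_k^{\mathrm{ord}}$ over $\mathbb{Z}_p$ of the ordinary cusp forms of weight $k$ on $\Gamma_1(M)\cap\Gamma_0(p)$. The quotient map takes $T(m)$ to $T(m)$ and $S(1,d)$ to $\langle d\rangle$.*

THEOREM 2. *Let $\rho$ be as in Theorem 1. There is an integer $N\geq5$, prime to $p$ and divisible by every ramified prime, with the following properties. The character $\det\rho$ corresponds to a Dirichlet character $\chi$ modulo $N$. If $f_0=\sum b_mq^m$ is defined by the formal identity*
$$\sum b_mm^{-s}=\prod_{\ell\nmid Np}\det\big(1-\rho(\mathrm{Frob}_\ell)\ell^{-s}\big)^{-1},$$
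*then for each $\gamma\in\{\alpha,\beta\}$ the series*
$$f_\gamma=\sum_{j\ge0}\gamma^j f_0|V^j$$
*is a $p$-adic cusp form of weight one, level $N$ and character $\chi$.*

To prove this, fix $\gamma$. The field cut out by $\overline\rho$ is unramified at $p$, so it is linearly disjoint from $\mathbb{Q}(\zeta_p)$. Hence $\overline\rho$ remains absolutely irreducible on $G_{\mathbb{Q}(\zeta_p)}$. As $\alpha-\beta$ is a unit, $\rho|_{G_{\mathbb{Q}_p}}$ is a sum of two unramified characters with distinct reductions. Let $\phi$ be the one with $\phi(\mathrm{Frob}_p)=\gamma$. By (A) we may apply (B), and we obtain $\theta:h^0(M)\to\mathcal{O}$ with $\theta(U_p)=\gamma$.

By the Chebotarev density theorem, $\det\rho$ is the composite of $\theta\circ S$ with the character giving the action of $G_\mathbb{Q}$ on $\mu_{Mp^\infty}$. Since $\det\rho$ is unramified at $p$, we get $\theta(S(x,1))=1$ and $\theta(S(1,d))=\chi(d)$, where $\chi$ is the Dirichlet character of $\det\rho$. Let $n\ge1$ and $k=1+(p-1)p^n$. Then $x^{k-1}\equiv1\bmod p^n$ for all $x\in\mathbb{Z}_p^\times$, so by (C) the map $\theta\bmod\pi^n$ factors through $h_k^{\mathrm{ord}}$.

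The $p$-new forms on $\Gamma_1(M)\cap\Gamma_0(p)$ satisfy $U_p^2=p^{k-2}\langle p\rangle$. As $k>2$, the ordinary forms are therefore $p$-old. The ring $h_k(M)$ acts diagonally on the $p$-old space, commuting with $U_p$, and on that space $U_p^2-T_pU_p+p^{k-1}\langle p\rangle=0$. This gives a homomorphism $h_k(M)\to h_k^{\mathrm{ord}}$ which respects the diamond operators and the $T(m)$ with $p\nmid m$, and which sends $T_p$ to $U_p+p^{k-1}\langle p\rangle U_p^{-1}$. Since $k-1\ge n$, composing with $\theta$ gives a ring homomorphism
$$h_k(M)\to\mathcal{O}/\pi^n,\qquad T(m)\mapsto\theta(T(m))\ \ (m\geq 1),\qquad\langle d\rangle\mapsto\chi(d).$$
Lift it to an additive map $h_k(M)\to\mathcal{O}$. By duality this is a form $g\in S_k(M)$ satisfying the congruences (1) for the series $\sum\theta(T(m))q^m$.

Finally, let $M'\ge5$ be a common multiple, prime to $p$, of the two levels $M$ obtained from $\alpha$ and $\beta$. Put $N=M'^2$. Deleting the terms $a_mq^m$ with $(m,N)>1$ maps $S_k(M)$ to $S_k(N)$ and commutes with the diamond operators. It takes $\sum\theta(T(m))q^m$ to $f_\gamma$, by the Euler product for the operators $T(m)$. This proves Theorem 2.

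## 2. $p$-adic modular forms of weight one

No Galois representations occur in this section. Fix $N\ge5$ prime to $p$. Let $X/\mathcal{O}$ be the compactified modular curve for elliptic curves with an embedding of $\mu_N$. It is smooth and proper, with geometrically connected fibres. Let $C$ be its divisor of cusps, $Y=X-C$, and $\omega$ the usual line bundle, so that $S_k(N)=H^0(X,\omega^k(-C))$. For these facts and those in the next two paragraphs, see [Ka, Chapter 1] and [DI, §12].

Let
$$W_k=H^0(Y,\omega^k)$$
be the module of forms of weight $k$ with poles allowed at the cusps. Since $Y$ is affine, $W_k/\pi^nW_k=H^0(Y_{\mathcal{O}/\pi^n},\omega^k)$. By the $q$-expansion principle, $W_k$ embeds in $\mathcal{O}((q))=\mathcal{O}[[q]][q^{-1}]$ and $W_k/\pi^nW_k$ embeds in $(\mathcal{O}/\pi^n)((q))$. Thus
$$W_k\cap\pi^n\mathcal{O}((q))=\pi^nW_k. \tag{2}$$

The diamond operators act on $W_k$. The usual Hecke operator $T_p$ acts on $W_k\otimes L$, and is given on $q$-expansions by
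$$g|T_p=g|U+p^{k-1}g|\langle p\rangle|V. \tag{3}$$
By (2) and (3), $T_p$ preserves $W_k$ for every $k\ge1$.

Write $\overline W_k=W_k/\pi W_k\subset\mathbb{F}((q))$, and let $A\in\overline W_{p-1}$ be the reduction of $E$. Its $q$-expansion is $1$. Multiplication by $A$ therefore gives inclusions
$$\overline W_1\subset\overline W_p\subset\overline W_{2p-1}\subset\cdots\subset\mathbb{F}((q)),$$
which are compatible with $\langle p\rangle$.

We can now state the criterion.

THEOREM 3. *Let $f$ be a $p$-adic cusp form of weight one, level $N$ and character $\chi$. Suppose that*
$$f|U+\chi(p)f|V=af$$
*for some $a\in\mathcal{O}$. Then $f$ belongs to $S_1(N)$ and has character $\chi$.*

For $g\in W_k$, in any weight $k$, define the Laurent series
$$g|\Phi=g|U+g|\langle p\rangle|V-ag.$$
We use the same notation for $g\in\overline W_k$. In weight one $\Phi=T_p-a$, so
$$W_1|\Phi\subset W_1. \tag{4}$$

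LEMMA 1. *Let $k\ge1$ with $k\equiv1\bmod (p-1)$. If $g\in\overline W_k$ and $g|\Phi\in\overline W_1$, then $g\in\overline W_1$.*

Take $k$ as small as possible for the given $g$, and suppose that $k>1$. Then $k\ge p$, and (3) gives $g|U=g|T_p\in\overline W_k$. Putting $u=g|\langle p\rangle$, we find that
$$u|V=g|\Phi+ag-g|U\in\overline W_k.$$
Raise each coefficient of this series to the $p$th power. The result is the $q$-expansion of $u^p$. It is also the $q$-expansion of some $v\in\overline W_k$, because the curve, the line bundle and the cusp at infinity are defined over $\mathbb{F}_p$.

The forms $u^p$ and $A^kv$ have the same weight $pk$ and the same $q$-expansion, so they are equal. Hence
$$(u/A)^p=A^{k-p}v.$$
The right side has no pole on the smooth curve $Y_{\mathbb{F}}$, and so neither has $u/A$. Thus $u$ lies in $\overline W_{k-(p-1)}$, and so does $g=u|\langle p\rangle^{-1}$. This contradicts the choice of $k$ and proves the lemma.

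LEMMA 2. *Let $n\ge0$ and $k\ge1$ with $k\equiv1\bmod(p-1)p^n$, and put $H=E^{(k-1)/(p-1)}$. If $g\in W_k$ and*
$$g|\Phi\in W_1+\pi^n\mathcal{O}((q)),$$
*then $g\in HW_1+\pi^nW_k$.*

We argue by induction on $n$, the case $n=0$ being trivial. Let $n\geq1$. By Lemma 1 and (2) we can write
$$g=Hh+\pi g',\qquad h\in W_1,\quad g'\in W_k.$$
Since $H\equiv1\bmod\pi^n$ and $(Hh)|\langle p\rangle=H\cdot(h|\langle p\rangle)$, we have $(Hh)|\Phi\equiv h|\Phi\bmod\pi^n$. By (4), $h|\Phi$ lies in $W_1$. Subtracting, we get
$$\pi\,(g'|\Phi)\equiv w\pmod{\pi^n}$$
for some $w\in W_1$. The coefficients of $w$ are divisible by $\pi$, so $w\in\pi W_1$ by (2). Therefore $g'|\Phi\in W_1+\pi^{n-1}\mathcal{O}((q))$. By induction $g'\in HW_1+\pi^{n-1}W_k$, and the lemma follows.

We now prove Theorem 3. Fix $n\geq1$, choose $k$ and $g\in S_k(N)$ as in (1), and define $H$ as in Lemma 2. Then
$$g|\Phi\equiv f|U+\chi(p)f|V-af=0\pmod{\pi^n}.$$
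By Lemma 2 there is an $h\in W_1$ with $g-Hh\in\pi^nW_k$. The form $H$ has level one and constant term $1$, so it is invertible along every cusp. Hence the section $h\bmod\pi^n$ of $\omega$ on $Y_{\mathcal{O}/\pi^n}$ extends across the cusps as $g/H$, and it vanishes there because $g$ does. We obtain a section
$$s_n\in H^0(X_{\mathcal{O}/\pi^n},\omega(-C))$$
whose $q$-expansion is $f\bmod\pi^n$.

By the $q$-expansion principle the $s_n$ are compatible as $n$ varies. As $X$ is projective over $\mathcal{O}$, the theorem on formal functions [Ha, III.11.1] gives
$$\varprojlim_n H^0(X_{\mathcal{O}/\pi^n},\omega(-C))=H^0(X,\omega(-C))=S_1(N).$$
So $f\in S_1(N)$. Finally, $Hf-g\in\pi^nW_k$ by (2), whence
$$f|\langle d\rangle\equiv g|\langle d\rangle\equiv\chi(d)f\pmod{\pi^n}.$$
This holds for every $n$, so $f$ has character $\chi$. Theorem 3 is proved.

We remark that the poles at the cusps cannot be dispensed with in Lemma 2, since a holomorphic form of weight one modulo $\pi$ need not have a holomorphic lift. The lifting obstruction disappears on the affine curve $Y$, and holomorphy is recovered only at the end, from $g$.

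## 3. Weight one forms

The two preceding sections combine to give a more precise form of the main theorem.

THEOREM 4. *Let $\rho$ be as in Theorem 1, and let $N$ and $\chi$ be as in Theorem 2. Define $c_m$ by the formal identity*
$$\sum c_mm^{-s}=\prod_{\ell\nmid N}\det\big(1-\rho(\mathrm{Frob}_\ell)\ell^{-s}\big)^{-1}.$$
*Then $f=\sum c_mq^m$ is a normalised eigenform in $S_1(N)$ with character $\chi$.*

Indeed, the Euler factor at $p$ is $\sum_j \frac{\alpha^{j+1}-\beta^{j+1}}{\alpha-\beta}p^{-js}$, so
$$f=\frac{\alpha f_\alpha-\beta f_\beta}{\alpha-\beta}.$$
As $\alpha-\beta$ is a unit, Theorem 2 shows that $f$ is a $p$-adic cusp form of weight one, level $N$ and character $\chi$. For $\gamma\in\{\alpha,\beta\}$ we have $f_\gamma|U=\gamma f_\gamma$ and $\gamma f_\gamma|V=f_\gamma-f_0$. Hence
$$f|U=\frac{\alpha^2f_\alpha-\beta^2f_\beta}{\alpha-\beta},\qquad f|V=\frac{f_\alpha-f_\beta}{\alpha-\beta}.$$
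Since $\chi(p)=\det\rho(\mathrm{Frob}_p)=\alpha\beta$, it follows that
$$f|U+\chi(p)f|V=(\alpha+\beta)f.$$
By Theorem 3, $f$ lies in $S_1(N)$ and has character $\chi$. The Euler product now shows that $f|T(m)=c_mf$ for all $m$. This proves Theorem 4.

It remains to deduce Theorem 1. The $c_m$ lie in the original field $L$, since they are polynomials in traces and determinants of $\rho$. They generate a number field, since they lie in a homomorphic image of $h_1(N)$. Thus $f$ is a classical cuspidal eigenform of weight one whose field of coefficients is embedded in $L$, and $a_\ell(f)=\operatorname{tr}\rho(\mathrm{Frob}_\ell)$ for every $\ell\nmid N$.

Let $i:L\hookrightarrow\mathbb{C}$ be an embedding, extended to $\overline L$, and let $f^{\mathrm{new}}$ be the newform associated with $\sum i(c_m)q^m$. By Deligne and Serre [DS, Théorèmes 4.1 and 4.6], there is an irreducible Artin representation $r$ with $L(r,s)=L(f^{\mathrm{new}},s)$. Having finite image, $r$ can be realised over $\overline{\mathbb{Q}}$, so $r\cong i\circ r'$ for a representation $r'$ over $\overline L$ with finite image. The irreducible representations $r'$ and $\rho$ have the same trace at almost every Frobenius element, so they are isomorphic over $\overline L$. Therefore $\rho$ has finite image, and $L(i\circ\rho,s)=L(f^{\mathrm{new}},s)$ is entire. This completes the proof of Theorem 1.
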